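\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introplain}{Corollary \ref{main.plain}}
\newtheorem*{introweighted}{Theorem \ref{main.weighted}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathfrak H}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\units}{(\ZZ/p\ZZ)^*}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Chords of cubics and equations of modular curves}
\author{Claude}
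\date{Autonomous unpublished manuscript}

\begin{abstract}
Borisov, Gunnells and Popescu proved that, for a prime $p\ge5$, the
Eisenstein series of weight one embed $X_1(p)$ in $\PP^{(p-3)/2}$ as a
scheme-theoretic intersection of explicit quadrics. We give a short
proof of the embedding and of the equations, based on one quadratic
identity and the chord and tangent law on a plane cubic.
\end{abstract}
\maketitle

\section{Introduction}

A modular curve is given analytically, as a compactified quotient of
the upper half plane $\HH$, and modular forms map it to projective
space. Identities between theta functions readily supply equations for
the image. It is harder to prove that these equations have no further
solutions and define a reduced scheme. For the curves $X(p)$ the study
of such equations goes back to Klein; see \cite{AR}.

This paper concerns the curve $X_1(p)$ over $\CC$, where $p\ge5$ is a
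prime. The complement $Y_1(p)=\Gamma_1(p)\backslash\HH$ of its cusps
classifies elliptic curves with a point of order $p$. The Eisenstein
series of weight one for $\Gamma_1(p)$ are spanned by forms
$s_a=-s_{-a}$, $a\in\units$, recalled in Section \ref{eisenstein}.
We give a new proof of the following result of Borisov, Gunnells and
Popescu \cite[Corollary 4.5]{BGP}.

\begin{introplain}
The forms $s_a$ embed $X_1(p)$ in $\PP^{(p-3)/2}$. The image is the
subscheme defined by the quadrics
\begin{align*}
(p-4)(s_as_b+s_bs_c+s_cs_a)={}&2(s_a^2+s_b^2+s_c^2)
-\frac{6}{p-2}\sum_{k\ne0}s_k^2\\
&+\sum_{k\ne0,a}s_ks_{a-k}+\sum_{k\ne0,b}s_ks_{b-k}
+\sum_{k\ne0,c}s_ks_{c-k},
\end{align*}
where $a,b,c\in\units$ and $a+b+c=0$.
\end{introplain}

The arXiv text of \cite{BGP} has $4/(p-2)$ in place of $6/(p-2)$. This
is a misprint; see Remark \ref{misprint}. As in \cite[Theorem
4.4]{BGP}, the result has an equivalent form with additional
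coordinates $t_a=t_{-a}$ of weight two.

\begin{introweighted}
The forms $s_a,t_a$ map $X_1(p)$ isomorphically onto the subscheme of
$\PP(1,\ldots,1,2,\ldots,2)$ defined by
\[
s_as_b+s_bs_c+s_cs_a+t_a+t_b+t_c=0
\qquad(a,b,c\in\units,\ a+b+c=0).
\]
\end{introweighted}

In \cite{BGP} the embedding is deduced from structure theorems for the
ring of toric modular forms \cite{BG1,BG3}. To each solution of the
equations the authors attach a nonlinear system of differential
equations, and through it a curve of degree $p$ in $\PP^{p-1}$. They
then determine the Hilbert function, the singularities and the
equivariant deformations of this curve, and use the Fricke involution
at the cusps.

Our proof needs none of these steps. Put $x_a=s_a^2-2t_a$ and
$\lambda_k=s_1+s_k-s_{k+1}$. A signed sum of four of the equations
gives
\[
x_k-x_1=(\lambda_k-\lambda_1)(\lambda_k+\lambda_{k+1}),
\]
and it follows that $(x_k-x_1)(\lambda_{k-1}+\lambda_k)$ does not
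depend on $k$. When this quantity is nonzero, its constancy says that
$x_k$ is the abscissa of $kP$ for a point $P$ of order $p$ on a
Weierstrass cubic. The same computation over the dual numbers bounds
the tangent space. Up to symmetry only one solution escapes this
argument. It is a cusp, and there we differentiate the displayed
identity. The embedding comes out as a consequence.

Several ingredients are due to others. From \cite{BGP} we keep the
plan of treating points first and tangent spaces second, the
elimination of the $t_a$, and two devices at the cusp: making $s_1$
maximal, and using only triples that contain $1$ or $2$. The view of
Eisenstein series of weight one as slopes of chords was developed by
Khuri-Makdisi \cite{KM}. The displayed identity is a case of a
factorization that Borisov and Roulleau derive from the same quadratic
relations \cite[Section 4]{BR}. They also reconstruct a plane cubic
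and bound tangent spaces, for a different model of $X_1(n)$, the
realization space of a matroid. Recurrences of a similar kind for the
multiples of a point are familiar from continued fractions \cite{vdP}.
What we add is the use of the conserved quantity to solve the equations
of \cite{BGP} directly. Related theorems, which we do not use, give
quadratic equations for $X(p)$ (Pa\c{s}ol \cite[Theorem 7.3]{Pasol})
and for moduli spaces of pointed curves of genus one (Lekili and
Polishchuk \cite{LP}).

Section \ref{eisenstein} states the classical facts that we assume and
maps $X_1(p)$ to the scheme of solutions. Section \ref{conserved}
attaches a pointed cubic to a solution. Section \ref{curve} proves
that the map is an isomorphism.

\section{Eisenstein series of weight one and slopes of chords}
\label{eisenstein}

Let $E$ be a projective cubic $y^2=x^3+Ax+B$ over $\CC$, possibly
singular. Its smooth locus $E^{\sm}$ is a commutative algebraic group,
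isomorphic to $\CC^*$ if $E$ is nodal and to $\CC$ if $E$ is cuspidal
\cite[III.2, III.3.6]{Sil}. The inverse of $(x,y)$ is $(x,-y)$, and
\begin{equation}\label{add}
(x,y)+(x',y')=\bigl(x'',\,-y-\lambda(x''-x)\bigr),
\qquad x''=\lambda^2-x-x'.
\end{equation}
Here $\lambda$ is the slope $(y'-y)/(x'-x)$ of the chord or, for equal
points, the slope $(3x^2+A)/(2y)$ of the tangent. These are identities
of morphisms, so they hold for points with values in any $\CC$-algebra
in which the relevant denominator is invertible. A \emph{rescaling}
$(x,y)\mapsto(u^2x,u^3y)$, $u\in\CC^*$, takes $E$ to another such
cubic and multiplies slopes by $u$.

For $\tau\in\HH$ let $\vartheta$ be the odd Jacobi theta function and
$\wp$ the Weierstrass function of $\Lambda_\tau=\ZZ+\ZZ\tau$. With
$q=\ee^{2\pi\ii\tau}$ and $w=\ee^{2\pi\ii z}$, put
\begin{gather}
s(z,\tau)=\frac{1}{2\pi\ii}\frac{\vartheta_z}{\vartheta}
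=\frac{w+1}{2(w-1)}-\sum_{l\ge1}
\Bigl(\frac{q^lw}{1-q^lw}-\frac{q^lw^{-1}}{1-q^lw^{-1}}\Bigr),
\label{series}\\
x(z,\tau)=\frac{\wp(z)}{(2\pi\ii)^2},\qquad
y(z,\tau)=-\frac{\wp'(z)}{2(2\pi\ii)^3}.\notag
\end{gather}
Thus $s(z+1,\tau)=s(z,\tau)$ and $s(z+\tau,\tau)=s(z,\tau)-1$. We also
allow $\tau=\ii\infty$, with $q=0$ and $\Lambda_\tau=\ZZ$. The map
$z\mapsto(x,y)$ identifies the group $\CC/\Lambda_\tau$ with
$E_\tau^{\sm}$ for a cubic $E_\tau$ as above, which is smooth for
$\tau\in\HH$ and nodal for $\tau=\ii\infty$. Let $P_\tau$ be the image
of $1/p$. We use two classical facts.

\smallskip
\noindent\textbf{(U)} \emph{The assignment $\tau\mapsto(E_\tau,P_\tau)$
is a bijection from $Y_1(p)$ to the set of smooth cubics with a point
of order $p$, up to rescaling} (\cite[VI.3--VI.5]{Sil},
\cite[Theorem 1.5.1]{DS}).

\smallskip
\noindent\textbf{(S)} \emph{If $\alpha,\beta,\gamma\notin\Lambda_\tau$
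and $\alpha+\beta+\gamma=0$, then the line that cuts out their images
on $E_\tau$ has slope $s(\alpha,\tau)+s(\beta,\tau)+s(\gamma,\tau)$.}

\smallskip
Fact (S) is the addition formula for the Weierstrass function $\zeta$,
which differs from $2\pi\ii s$ by a constant multiple of $z$; see
\cite[Chapter IV]{Ch} or \cite[(1.1)]{KM}. It extends by continuity to
tangent lines and to $\tau=\ii\infty$.

For $a\in\units$ define
\[
s_a(\tau)=s(a/p,\tau),\qquad x_a(\tau)=x(a/p,\tau),\qquad
t_a=\tfrac12(s_a^2-x_a).
\]
These $s_a$ and $t_a$ are the functions of \cite{BGP}. They satisfy
$s_{-a}=-s_a$ and $t_{-a}=t_a$. By (S) and \eqref{add}, they also
satisfy the relations of Frobenius and Stickelberger
\begin{equation}\label{rel}
(s_a+s_b+s_c)^2=x_a+x_b+x_c\qquad(a,b,c\in\units,\ a+b+c=0).
\end{equation}
Since $x_a=s_a^2-2t_a$, these can be written as
\begin{equation}\label{rel.t}
s_as_b+s_bs_c+s_cs_a+t_a+t_b+t_c=0.
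\end{equation}

\begin{definition}
Let $R$ be the graded $\CC$-algebra with generators $s_a=-s_{-a}$ of
degree one and $t_a=t_{-a}$ of degree two, and with relations
\eqref{rel.t}. Put $Z=\Proj R\subset\PP(1,\ldots,1,2,\ldots,2)$ and
$x_a=s_a^2-2t_a\in R$. A \emph{solution} over a $\CC$-algebra $K$ is a
$K$-point of $\Spec R$. Solutions can be rescaled by
$(s_a,t_a)\mapsto(us_a,u^2t_a)$, and $n\in\units$ acts on them by
$(s_a,t_a)\mapsto(s_{na},t_{na})$.
\end{definition}

\begin{proposition}\label{elim}
Put $\sigma_a=\sum_{k\ne0,a}s_ks_{a-k}$ and $S=\sum_{k\ne0}s_k^2$.
Then in $R$
\begin{equation}\label{t}
(p-4)t_a=\frac{2S}{p-2}-2s_a^2-\sigma_a .
\end{equation}
In particular $R$ is generated in degree one.
\end{proposition}

\begin{proof}
Let $T=\sum_{k\ne0}t_k$. Add up \eqref{rel.t} over the triples
$(k,a-k,-a)$ with $k\ne0,a$. Since $\sum_{k\ne0}s_k=0$, the result is
\[
\sigma_a+2s_a^2+2T+(p-4)t_a=0.
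\]
We have $\sum_{a\ne0}\sigma_a=(\sum_k s_k)^2-\sum_ks_ks_{-k}=S$, so a
further sum over $a$ gives $3S+3(p-2)T=0$. Now substitute for $T$.
\end{proof}

\begin{proposition}\label{map}
The functions $s_a(\tau)$, $1\le a\le(p-1)/2$, are a basis of the
Eisenstein series of weight one for $\Gamma_1(p)$, and have no common
zero on $X_1(p)$. Together with the $t_a(\tau)$ they define a morphism
$\varphi\colon X_1(p)\to Z$. Its image is stable under $\units$ and
contains the point
\begin{equation}\label{cusp}
s_a=1-2a/p\qquad(1\le a\le p-1).
\end{equation}
\end{proposition}

\begin{proof}
Let $g\in\mathrm{SL}_2(\ZZ)$ have bottom row $(m,n)$. The
transformation law of $\vartheta$ says that
$\vartheta(z/(m\tau+n),g\tau)$ equals
$\ee^{\pi\ii mz^2/(m\tau+n)}\vartheta(z,\tau)$ up to a factor
independent of $z$. Taking logarithmic derivatives gives
\[
(m\tau+n)^{-1}s_a(g\tau)=s\bigl(a(m\tau+n)/p,\tau\bigr)+am/p .
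\]
If $p\mid m$, the right side is $s_{na}(\tau)$. Otherwise, by
\eqref{series}, it tends to $\{am/p\}-\frac12$ as $\tau\to\ii\infty$,
where the braces denote the fractional part. So $s_a$ is a modular
form of weight one for $\Gamma_1(p)$, and as $p$ is odd it vanishes at
no cusp. At a common zero $\tau\in\HH$ all the $x_a$ would vanish by
\eqref{t}, whereas $x_1(\tau)\ne x_2(\tau)$ because
$2P_\tau\ne\pm P_\tau$. Hence $\varphi$ is a morphism. The case
$p\mid m$ shows that its image is stable, and the case $(m,n)=(1,0)$
gives \eqref{cusp} up to the factor $-\frac12$.

Finally, let $\chi$ be an odd character modulo $p$. By \eqref{series},
the coefficient of $q^l$, $l\ge1$, in $\sum_a\bar\chi(a)s_a$ is
$-2G\sum_{k\mid l}\chi(k)$, where $G\ne0$ is the Gauss sum of
$\bar\chi$. Up to scalars, these $(p-1)/2$ forms are the standard basis
of the Eisenstein space \cite[Theorem 4.8.1]{DS}.
\end{proof}

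\section{Quadratic relations and a conserved quantity}\label{conserved}

Fix a solution over a $\CC$-algebra $K$. For $1\le k\le p-2$ put
$\lambda_k=s_1+s_k-s_{k+1}$. Then $\lambda_{p-1-k}=\lambda_k$, and
\eqref{rel} for the triple $(1,k,-k-1)$ reads
\begin{equation}\label{square}
\lambda_k^2=x_1+x_k+x_{k+1}.
\end{equation}
Moreover
\begin{equation}\label{recover}
ps_1=\lambda_1+\cdots+\lambda_{p-2},\qquad s_{k+1}=s_1+s_k-\lambda_k .
\end{equation}
By \eqref{recover} and \eqref{t}, \emph{a solution is determined by
its $\lambda_k$}.

\begin{proposition}\label{key}
For $2\le k\le p-3$ we have
\begin{equation}\label{factor}
\begin{aligned}
x_k-x_1&=(\lambda_k-\lambda_1)(\lambda_k+\lambda_{k+1}),\\
x_{k+1}-x_1&=(\lambda_k-\lambda_1)(\lambda_{k-1}+\lambda_k).
\end{aligned}
\end{equation}
Consequently there is an element $y_1\in K$ such that
\begin{equation}\label{constant}
(x_k-x_1)(\lambda_{k-1}+\lambda_k)=-2y_1
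\qquad\text{for all } 2\le k\le p-2 .
\end{equation}
\end{proposition}

\begin{proof}
Since $s_2+s_k-s_{k+2}=\lambda_k+\lambda_{k+1}-\lambda_1$, relation
\eqref{rel} for $(2,k,-k-2)$ and three instances of \eqref{square} give
\[
2(x_k-x_1)
=(\lambda_k+\lambda_{k+1}-\lambda_1)^2
+\lambda_k^2-\lambda_{k+1}^2-\lambda_1^2
=2(\lambda_k-\lambda_1)(\lambda_k+\lambda_{k+1}).
\]
This is the first identity. Replacing $k$ by $p-1-k$ turns it into the
second. By the two identities, the left side of \eqref{constant} takes
the same value
\[
(\lambda_k-\lambda_1)(\lambda_{k-1}+\lambda_k)(\lambda_k+\lambda_{k+1})
\]
at $k$ and at $k+1$.
\end{proof}

\begin{definition}
The \emph{pointed cubic} $(E,P)$ of the solution consists of the point
$P=(x_1,y_1)$ and the curve $E\colon y^2=x^3+Ax+B$, where
\[
A=2y_1\lambda_1-3x_1^2,\qquad B=y_1^2-x_1^3-Ax_1 .
\]
\end{definition}

Rescaling a solution rescales its pointed cubic.

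\begin{proposition}\label{torsion}
Suppose that $y_1$ is invertible in $K$ and that $A,B\in\CC$. Then
$P\in E^{\sm}(K)$ and $pP=0$. Moreover $\lambda_1$ is the slope of the
tangent at $P$, and for $2\le k\le p-2$ the chord through $P$ and $kP$
has slope $\lambda_k$. In particular $(E,P)$ determines the solution.
\end{proposition}

\begin{proof}
Since $y_1$ is invertible, $P$ lies in the smooth locus, and by
\eqref{constant} the elements $x_k-x_1$, $2\le k\le p-2$, are
invertible. We show by induction that
\[
kP=\bigl(x_k,\ y_1+\lambda_k(x_k-x_1)\bigr)\qquad(1\le k\le p-2).
\]
This is clear for $k=1$. If it holds for $k$, then the slope used to
add $P$ and $kP$ is $\lambda_k$; for $k=1$ this is the choice of $A$.
So \eqref{add} and \eqref{square} give
\[
(k+1)P=\bigl(x_{k+1},\ -y_1-\lambda_k(x_{k+1}-x_1)\bigr).
\]
For $k\le p-3$, by \eqref{constant}, this is the claim for $k+1$. For
$k=p-2$ it says that $(p-1)P=(x_1,-y_1)=-P$.
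\end{proof}

\begin{proposition}\label{injective}
For $\tau\in\HH$, the pointed cubic of the solution
$\{s_a(\tau),t_a(\tau)\}$ is $(E_\tau,P_\tau)$. Hence $\varphi$ is
injective on $Y_1(p)$.
\end{proposition}

\begin{proof}
Write $P_\tau=(x_1,y')$ and $2P_\tau=(x_2,y'')$. By (S), the tangent at
$P_\tau$, which passes through $-2P_\tau$, has slope $\lambda_1$, and
the chord through $P_\tau$ and $2P_\tau$ has slope $\lambda_2$. Thus
\[
-2y_1=(x_2-x_1)(\lambda_1+\lambda_2)=(-y''-y')+(y''-y')=-2y',
\]
so $P=P_\tau$. This point and the slope of its tangent determine the
two coefficients of the cubic, so $E=E_\tau$. Injectivity now follows
from (U).
\end{proof}

\section{Identifying the modular curve}\label{curve}

We first reduce to two kinds of solutions.

\begin{lemma}\label{cases}
By rescaling and the action of $\units$, every nonzero solution over
$\CC$ can be brought to one for which either
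\begin{enumerate}
\item[(i)] $y_1\ne0$, or
\item[(ii)] $\lambda_k=1$ for all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $x_a\ne x_b$ for some $a,b$. Then $c=-a-b$ is nonzero, and
one of the numbers $x_a,x_b,x_c$ differs from both of the others. Use
the action to make its index equal to $1$. The triple becomes
$(1,k,-k-1)$ with $x_k\ne x_1$ and $x_{k+1}\ne x_1$, which forces
$2\le k\le p-3$. By \eqref{factor} we have
$\lambda_{k-1}+\lambda_k\ne0$, and so $y_1\ne0$ by \eqref{constant}.

Suppose instead that all the $x_a$ are equal, so that
$\lambda_k^2=3x_1$ for all $k$. As the solution is nonzero, $x_1\ne0$,
and we rescale to $3x_1=1$. Then $\lambda_k=\pm1$, and the $s_a$ are
real by \eqref{recover}. Use the action, which does not change the
$x_a$, to make $s_1$ the largest of the $s_a$. Then $|s_a|\le s_1$ for
all $a$, and $s_1\le(p-2)/p<1$ by \eqref{recover}. Therefore
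\[
\lambda_k=s_k+(s_1-s_{k+1})\ge-s_1>-1,
\]
and so $\lambda_k=1$.
\end{proof}

\begin{theorem}\label{onto}
The morphism $\varphi\colon X_1(p)\to Z$ is surjective.
\end{theorem}

\begin{proof}
The image is stable under $\units$, so it suffices to treat the two
cases of Lemma \ref{cases}. In case (ii), formulas \eqref{recover} show
that the solution is the point \eqref{cusp}.

In case (i), the point $P$ has order $p$ by Proposition \ref{torsion},
so $E$ is not cuspidal. After rescaling, $(E,P)=(E_\tau,nP_\tau)$ for
some $\tau\in\HH\cup\{\ii\infty\}$ and $n\in\units$. For smooth $E$
this follows from (U). For nodal $E$ it holds because all nodal cubics
$y^2=(x-e)^2(x+2e)$, $e\ne0$, are rescalings of one another, and $1/p$
generates the $p$-torsion of $\CC/\ZZ$. By Proposition \ref{torsion}
and (S), our solution has the same $\lambda_k$ as
$\{s_{na}(\tau),t_{na}(\tau)\}$. The two solutions are therefore equal,
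and the second lies in the image.
\end{proof}

\begin{theorem}\label{main.weighted}
The morphism $\varphi$ is an isomorphism from $X_1(p)$ onto the
subscheme $Z\subset\PP(1,\ldots,1,2,\ldots,2)$ defined by
\eqref{rel.t}.
\end{theorem}

\begin{proof}
We claim that the tangent space to $\Spec R$ at a nonzero solution has
dimension at most two. Again it suffices to treat the two cases of
Lemma \ref{cases}. A tangent vector is a solution over
$K=\CC[\epsilon]/(\epsilon^2)$ that lifts the given one. We write
$f+\epsilon\,df$ for the lifted value of $f\in R$.

\emph{Case} (i). We show that a tangent vector with $dA=dB=0$ is zero.
Its pointed cubic is $(E,\widetilde P)$, where $E$ is unchanged and
$\widetilde P$ lifts $P$. By Proposition \ref{torsion},
$p(\widetilde P-P)=0$. But $\widetilde P-P$ lies in the kernel of
$E^{\sm}(K)\to E^{\sm}(\CC)$. This kernel is the Lie algebra of
$E^{\sm}$, which has no torsion. So $\widetilde P=P$, and the tangent
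vector is zero by the last assertion of Proposition \ref{torsion}.

\emph{Case} (ii). Differentiating \eqref{factor} gives
\[
d(x_k-x_1)=2(d\lambda_k-d\lambda_1)=d(x_{k+1}-x_1)
\qquad(2\le k\le p-3).
\]
Hence $d\lambda_2=\cdots=d\lambda_{p-3}$. Also
$d\lambda_{p-2}=d\lambda_1$, so a tangent vector is determined by
$d\lambda_1$ and $d\lambda_2$. This proves the claim.

Since $R$ is generated in degree one, it follows that the tangent
spaces of $Z$ have dimension at most one. By Theorem \ref{onto} and
Proposition \ref{injective}, the scheme $Z$ is irreducible of dimension
one. It is therefore a smooth projective curve, and in particular it is
reduced. By Proposition \ref{injective} the morphism $\varphi$ has
degree one, so it is an isomorphism.
\end{proof}

\begin{corollary}\label{main.plain}
The Eisenstein series of weight one embed $X_1(p)$ in $\PP^{(p-3)/2}$.
In the notation of Proposition \ref{elim}, the image is the subscheme
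defined by the quadrics
\begin{equation}\label{quadrics}
(p-4)(s_as_b+s_bs_c+s_cs_a)
=2(s_a^2+s_b^2+s_c^2)-\frac{6S}{p-2}+\sigma_a+\sigma_b+\sigma_c,
\end{equation}
where $a,b,c\in\units$ and $a+b+c=0$.
\end{corollary}

\begin{proof}
By Proposition \ref{elim}, the graded ring $R$ is the quotient of
$\CC[s_1,\ldots,s_{(p-1)/2}]$ by the relations obtained on substituting
\eqref{t} into \eqref{rel.t}. After multiplication by $p-4$, these are
the equations \eqref{quadrics}. Now apply Proposition \ref{map} and
Theorem \ref{main.weighted}.
\end{proof}

\begin{remark}\label{misprint}
No other number can replace the $6$ in \eqref{quadrics}, because $S>0$
at the cusp \eqref{cusp}. For example, when $p=5$ the equations
\eqref{quadrics} hold identically, as they must for $X_1(5)=\PP^1$.
With $4$ in place of $6$ they would reduce to $s_1^2+s_2^2=0$.
\end{remark}

\end{document}
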